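\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\KK{{\mathbb K}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\scrF{{\mathcal F}}
\def\scrI{{\mathcal I}}
\def\scrL{{\mathcal L}}
\def\scrN{{\mathcal N}}
\def\scrR{{\mathcal R}}
\def\n{{\mathbf n}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\sgn{\operatorname{sgn}}

\title{Stable limit laws for incomplete Gauss sums of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the value distribution of incomplete Gauss sums of any degree $k\geq3$, and of incomplete Kloosterman sums, for almost all moduli $q$ and for every sequence of squarefree moduli with a growing number of prime factors. In contrast with quadratic sums and with prime moduli, the fluctuations are of smaller order than $\sqrt q$, uniformly in the length of the sum. Their correct scale is the mean absolute value of the complete sums, and the limit is a Cauchy law. As the sum is shortened there are two phase transitions, first to stable laws of index between one and two, and then to the Gaussian.
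\end{abstract}

\maketitle

\section{Introduction}

Our subject is the distribution of the centred incomplete Gauss sum
\begin{equation}
g(p,q,N)=\sum_{h=1}^N e_q(ph^k)-\frac Nq\sum_{h=1}^q e_q(ph^k),\qquad 1\leq N\leq q,
\end{equation}
for $p$ chosen uniformly from the group $\ZZ_q^\times$ of units mod $q$. Here $e(u)=\e^{2\pi\i u}$, $e_q(u)=e(u/q)$, and the degree $k\geq3$ is fixed. We also allow $k=-1$, with $h$ restricted to units. This gives the incomplete Kloosterman sums, and counts as a case of odd $k$.

For $k=2$, Demirci Akarsu and Marklof \cite{DM} showed that long incomplete sums, divided by $\sqrt q$, are distributed in the limit like a quadratic Fourier series, provided the cut-off is smooth or $q$ has boundedly many divisors. Shorter quadratic sums lead to the limit law of theta sums \cite{D,M}. These results rest on a functional equation which is not available for higher powers, and \cite{DM} singles out that case as much harder; see also \cite{MVW}.

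Beyond the quadratic case, the limit theorems known to us concern primes and prime powers. Kowalski and Sawin \cite{KS} proved that partial Kloosterman and Birch sums to prime moduli, divided by $\sqrt q$, converge to a Fourier series with independent Sato--Tate coefficients. Prime powers are treated in \cite{RR,MZ}, maxima of partial sums in \cite{ABL,L}, and Gaussian limits for short sums of trace functions in \cite{FGKM,PG}. A typical integer $q$, however, has about $\log\log q$ prime factors. It has been known since Hooley \cite{Ho} that this tends to make a \emph{complete} sum smaller than $\sqrt q$; see \cite{FM,KSo}. An incomplete sum is a combination of $q-1$ complete sums, and we will see that it is governed by the rare large ones among them.

Write $\omega=\omega(q)$ for the number of prime factors of $q$. We call a sequence of moduli \emph{admissible} if $\omega(q)\to\infty$ and the largest square dividing $q$ stays bounded. Nothing is assumed about the size of the prime factors. Put
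\begin{equation}
S(p,n)=\sum_{h\bmod q}e_q(ph^k+nh),\qquad A(p,q)=\frac1q\sum_{n\bmod q}|S(p,n)|,
\end{equation}
and
\begin{equation}
W(u)=\frac{1-e(-u)}{2\pi\i},\ \ \scrR=\RR\quad(k\text{ odd}),\qquad
W(u)=\frac{\sin2\pi u}{\pi},\ \ \scrR=\RR_{>0}\quad(k\text{ even}).
\end{equation}
The results involve the following random variables.
\begin{itemize}
\item $X$ is the trace of a Haar random matrix in $\mathrm{USp}(k-1)$ for odd $k\geq3$, in $\mathrm{SU}(k-1)$ for even $k$, and in $\mathrm{SU}(2)$ for $k=-1$.
\item $U$ is uniform on $\{\pm1\}$ for odd $k$, and on the unit circle for even $k$.
\item $Z_1$ is the planar Cauchy variable with, for $\xi\in\CC$,
\begin{equation}\label{Z1}
-\log\EE\,\e^{\i\Re(\bar\xi Z_1)}=
\begin{cases}\pi\int_0^1|\Re(\bar\xi W(u))|\,du&\text{if $k$ is odd}\\[3pt]
2|\xi|/\pi^2&\text{if $k$ is even.}\end{cases}
\end{equation}
\item $Z_\alpha$, for $1<\alpha<2$, is the symmetric $\alpha$-stable variable with
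\begin{equation}\label{Za}
-\log\EE\,\e^{\i\Re(\bar\xi Z_\alpha)}=\int_0^\infty\frac{1-\cos y}{y^{1+\alpha}}\,dy\ \int_\scrR\EE\Big|\Re\Big(\bar\xi U\frac{W(u)}u\Big)\Big|^\alpha du.
\end{equation}
\item $Z_2$ is the rotation invariant complex Gaussian with $\EE|Z_2|^2=1$.
\end{itemize}
We set
\begin{equation}
\Lambda(s)=\log\EE|X|^s,\qquad I(s)=s\Lambda'(s)-\Lambda(s),\qquad \kappa_1=I(1),\quad\kappa_2=I(2).
\end{equation}
Then $\Lambda(1)<\Lambda(2)=0$, the function $I$ is strictly increasing, and $0<\kappa_1<\kappa_2$. Convergence in distribution is written $\xrightarrow{d}$.

\begin{thm}\label{thm1}
Let $q$ run through an admissible sequence, and let $N/q$ tend to an irrational number. Then
\begin{equation}
\frac{g(p,q,N)}{A(p,q)}\xrightarrow{d}Z_1 .
\end{equation}
Moreover $A(p,q)=\sqrt q\,(\EE|X|+o(1))^{\omega(q)}=o(\sqrt q)$, uniformly in $p$.
\end{thm}

For shorter sums we need a second normalization. Put $M=q/N$ and
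\begin{equation}\label{Lq}
\Lambda_q(s)=\log\bigg(\frac1q\sum_{n\bmod q}\bigg|\frac{S(p,n)}{\sqrt q}\bigg|^s\bigg).
\end{equation}
If $s\in(1,2)$ solves $s\Lambda_q'(s)-\Lambda_q(s)=\log M$, we define
\begin{equation}\label{B}
B(p,q,N)=\frac{\sqrt q}M\,\e^{\Lambda_q'(s)}\big(2\pi\Lambda_q''(s)\big)^{-1/(2s)}.
\end{equation}

\begin{thm}\label{thm2}
Let $q$ run through an admissible sequence. Suppose that $M\to\infty$, $M=q^{o(1)}$ and $(\log M)/\omega(q)\to\kappa\in[0,\infty]$. Then:
\begin{center}
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c|c|}
\hline
$0\leq\kappa<\kappa_1$ & $\displaystyle\frac{g(p,q,N)}{A(p,q)}\xrightarrow{d}Z_1$\\[8pt]
\hline
$\kappa=I(\alpha)$, \ $1<\alpha<2$ & $\displaystyle\frac{g(p,q,N)}{B(p,q,N)}\xrightarrow{d}Z_\alpha$\\[8pt]
\hline
$\kappa_2<\kappa\leq\infty$ & $\displaystyle\frac{g(p,q,N)}{\sqrt N}\xrightarrow{d}Z_2$\\[8pt]
\hline
\end{tabular}
\end{center}
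In the second row, $B$ is well defined for large $q$ and equals $\sqrt q\,\e^{(\Lambda'(\alpha)-\kappa+o(1))\omega}$. In the third row, $\sqrt N$ is to be replaced by $\sqrt{N\phi(q)/q}$ if $k=-1$.
\end{thm}

In the first row the size of the sum does not depend on its length. The saving over $\sqrt q$ also persists if the length is chosen in the worst way for each $p$.

\begin{thm}\label{thm3}
Along every admissible sequence, in probability,
\begin{equation}
\Big(q^{-1/2}\max_{1\leq N\leq q}|g(p,q,N)|\Big)^{1/\omega(q)}\to\EE|X| .
\end{equation}
\end{thm}

Almost all integers satisfy $\omega(q)\sim\log\log q$, and those with a square divisor exceeding $Q$ have upper density $O(Q^{-1/2})$. By a diagonal argument the theorems therefore apply along a set of moduli of density one. For cubic and Kloosterman sums the constants are explicit (Section \ref{values}).

\begin{cor}\label{cor1}
Let $k=3$ or $k=-1$. As $q\to\infty$ through a set of density one, we have, for all but $o(\phi(q))$ values of $p$,
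\begin{equation}
\max_{N\leq q}|g(p,q,N)|=\sqrt q\,(\log q)^{-\log(3\pi/8)+o(1)}.
\end{equation}
Fix $\kappa>0$ and let $N=\lfloor q/(\log q)^\kappa\rfloor$. Along a set of density one, the limit law is Cauchy if $\kappa<\log\frac{3\pi}2-\frac43$, Gaussian if $\kappa>\frac12$, and stable of index $I^{-1}(\kappa)$ between these values.
\end{cor}

Completion (Section \ref{compl}) expresses $g$ as a linear combination of products of $\omega$ local factors. Sums of \emph{independent} random products have the same three phases; this is known from the random energy model and its relatives \cite{BKL,BBM,CM,Kab}, and we borrow the exponential tilting used there. The local input is the work of Deligne and Katz, applied as in \cite{FKM,KS} (Section \ref{local}). It gives independence at a prime $\ell$ only up to an error $\ell^{-\delta}$. These errors need not be summable, and the events that matter have exponentially small probability in $\omega$. The main step, Proposition \ref{key}, shows that on average over the frequencies the relative error is nevertheless exponentially small. Section \ref{moments} removes the small terms, and the theorems are proved in Sections \ref{pf1}--\ref{pf3}.

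\begin{remark}
Harper \cite{Ha} proved that typical character sums show better than square-root cancellation. His mechanism is multiplicativity in the variable of summation. Here it is multiplicativity in the modulus.
\end{remark}

\begin{remark}
We do not treat the critical values $\kappa=\kappa_1,\kappa_2$, moduli with a large square factor, or lengths $N\leq q^{1-\epsilon}$. In particular we make no claim about Weyl sums with a real random coefficient.
\end{remark}

\section{Completion}\label{compl}

From now on $q$ runs through an admissible sequence and $\ell$ denotes a prime. The letters $C,c$ denote positive constants which may change from line to line. Write $q=q_0q_1$, where $q_1$ is the product of the primes that exceed a large constant $\ell_0(k)$ and divide $q$ exactly once. Then $q_0$ is bounded. For fixed $C$ and $0<\theta<1$ we will use the elementary bounds
\begin{equation}\label{elem}
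C^{\omega(d)}\ll d^\theta,\qquad\sum_{\ell|q}\ell^{-\theta}\ll\omega^{1-\theta},\qquad\sum_{d|q_1}C^{\omega(d)}d^{-\theta}=\e^{o(\omega)} .
\end{equation}
In particular $C^\omega=q^{o(1)}$, and a nonzero integer of size $\e^{O(\omega)}$ has $o(\omega)$ prime factors.

Fix $a\in\ZZ_q^\times$ and put $K(n)=q^{-1/2}S(a,n)$. If $p=ax^{-k}$ with $x\in\ZZ_q^\times$, then $S(p,n)=\sqrt q\,K(xn)$. Thus $A$, $B$ and $\Lambda_q$ are constant on each coset of the $k$th powers. It suffices to prove the theorems on one coset, for an arbitrary choice of $a=a(q)$. Throughout, $x$ is uniform in $\ZZ_q^\times$ and $\nu$ is uniform in $\ZZ/q\ZZ$, so that $\e^{\Lambda_q(s)}=\EE|K(\nu)|^s$.

With $\tau=N/q$, Fourier expansion of the interval $[1,N]$ gives
\begin{equation}\label{complete}
\frac{g(p,q,N)}{\sqrt q}=\sum_{\substack{-q/2<n\leq q/2\\n\neq0}}\frac{1-e(-n\tau)}{q(e_q(n)-1)}\,K(xn).
\end{equation}
By the Chinese Remainder Theorem,
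\begin{equation}
K(n)=K_0(n)\prod_{\ell|q_1}K_\ell(n),\qquad K_\ell(n)=\frac1{\sqrt\ell}\sum_{h\bmod\ell}e_\ell(a_\ell h^k+nh),
\end{equation}
where $a_\ell=a(q/\ell)^{k-1}$ and $K_0$ is the corresponding sum mod $q_0$. There are finitely many possibilities for $K_0$, none identically zero. Expectations over $x$ or $\nu$ factor in the same way. Weil's bound gives $|K_\ell|\leq C$, hence $|K|\leq C^\omega$.

For odd $k$ all factors are real, and for even $k$ we have $K(-n)=K(n)$. We accordingly set
\[
(\KK,\scrN,k')=\begin{cases}(\RR,\ \ZZ\setminus\{0\},\ |k|)&\text{if $k$ is odd}\\(\CC,\ \NN,\ 2k)&\text{if $k$ is even,}\end{cases}
\]
and, for $\n=(n_1,\dots,n_r)\in\ZZ^r$,
\begin{equation}
\Delta(\n)=\prod_in_i\prod_{i<j}\big(n_i^{k'}-n_j^{k'}\big).
\end{equation}
If the $n_i$ are distinct elements of $\scrN$, then $\Delta(\n)\neq0$. Sums over such tuples are written $\sum^*$.

\section{Equidistribution mod $\ell$}\label{local}

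For a function $F$ on $\CC^r$, let $\|F\|$ be its H\"older norm of exponent $\frac12$ on a fixed large cube. Let $X_1,X_2,\dots$ be independent copies of $X$.

\begin{lem}\label{indep}
For each $\ell|q_1$ there is $\zeta_\ell$ of modulus one, equal to $1$ for odd $k$, with the following property. For every $r$ there is $\delta=\delta(k,r)\in(0,\frac12)$ such that, if $\ell\nmid\Delta(\n)$,
\begin{equation}
\EE F\big(K_\ell(xn_1),\dots,K_\ell(xn_r)\big)=\EE F(\zeta_\ell X_1,\dots,\zeta_\ell X_r)+O(\|F\|\ell^{-\delta}).
\end{equation}
If $F$ is a fixed polynomial in the variables and their conjugates, the error is $O(\ell^{-1/2})$.
\end{lem}

\begin{proof}
Let $k\geq3$. Then $-K_\ell$ is the trace function of the normalized Fourier transform $\scrF$ of the Artin--Schreier sheaf of $a_\ell h^k$. It is lisse on the affine line, of rank $k-1$ and weight zero, with all slopes at infinity equal to $k/(k-1)$. By Katz \cite[Theorem 19]{K87}, for $\ell>\ell_0$ its geometric monodromy group $G$ is $\mathrm{Sp}_{k-1}$ for odd $k$ and $\mathrm{SL}_{k-1}$ for even $k$. The normalizer of $G$ consists of scalar multiples of elements of $G$. After a constant twist of modulus one, the arithmetic monodromy group is therefore $G$ too. This defines $\zeta_\ell$. For odd $k$ both $K_\ell$ and $X$ are real, so $\zeta_\ell=\pm1$, and the sign is immaterial because $X$ is symmetric.

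Let $\scrF_i$ be the pull-back of the twisted sheaf under $x\mapsto xn_i$. By the Goursat--Kolchin--Ribet criterion \cite[\S1.8]{K90}, $\bigoplus_i\scrF_i$ has monodromy group $G^r$ unless, for some $i\neq j$, the sheaf $\scrF_i$ is geometrically isomorphic to $\scrL\otimes\scrF_j$ or $\scrL\otimes\scrF_j^\vee$ with $\scrL$ lisse of rank one. Taking determinants shows that such an $\scrL$ has order dividing $k-1$. It is thus tame on the affine line, and so trivial. Geometrically, $\scrF_j$ and $\scrF_j^\vee$ are the Fourier transforms attached to the polynomials $a_\ell(h/n_j)^k$ and $-a_\ell(-h/n_j)^k$. By Fourier inversion, an isomorphism would force $n_i^k\equiv n_j^k$ or $n_i^k\equiv-(-n_j)^k$. Both are excluded by $\ell\nmid\Delta(\n)$.

For $k=-1$, $\scrF$ is the Kloosterman sheaf, and the sum of $r$ distinct multiplicative translates has arithmetic and geometric monodromy group $\mathrm{SL}_2^r$; see \cite[Theorem 11.1]{K88} and \cite[\S3]{FKM}.

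In each case Deligne's theorem \cite[\S3.6]{K88} shows that the character of a nontrivial irreducible representation $\pi$ of $G^r$ has mean $O(\ell^{-1/2}\dim\pi)$ over the Frobenius classes at $x\in\ZZ_\ell^\times$. This proves the statement for polynomials. By Jackson's theorem a general $F$ is within $O(\|F\|D^{-1/2})$ of a polynomial of degree $D$. As a function of the traces, this polynomial is a combination of $D^{O(1)}$ irreducible characters of dimension $D^{O(1)}$, with coefficients $O(\|F\|)$. Take $D$ to be a small power of $\ell$.
\end{proof}

We may assume that $\delta$ decreases with $r$. The case $r=1$ also holds with $\nu$ in place of $xn_1$, since $\nu\equiv0$ has probability $1/\ell$. Call $n_i$ \emph{isolated mod $\ell$} if $n_i\not\equiv0$ and $n_i^{k'}\not\equiv n_j^{k'}$ for all $j\neq i$.

\begin{lem}\label{conseq}
\begin{enumerate}
\item[(i)] If some $n_i$ is isolated mod $\ell$, then $\EE\prod_{j\leq r}K_\ell(xn_j)\ll\ell^{-1/2}$. The same holds if any of the factors are conjugated.
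\item[(ii)] For fixed $s_1,\dots,s_r\geq\frac12$ and distinct $n_i\in\scrN$ with $|n_i|\leq\e^{O(\omega)}$,
\[
\EE\prod_i|K(xn_i)|^{s_i}\leq\exp\Big(\omega\sum_i\Lambda(s_i)+o(\omega)\Big).
\]
\item[(iii)] $\Lambda_q^{(j)}(s)=\omega\Lambda^{(j)}(s)+o(\omega)$ for $j=0,1,2$, uniformly in $1\leq s\leq2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $y^{k'}\equiv1$, the substitution $h\mapsto h/y$ shows that $n\mapsto K_\ell(yn)$ is $K_\ell$ or its conjugate. The product is thus a bounded multiple of a monomial to which Lemma \ref{indep} applies. It has degree one in the isolated variable, and $\EE X=0$.

(ii) Only $o(\omega)$ primes divide $\Delta(\n)$. Use Weil's bound for these, and Lemma \ref{indep} with \eqref{elem} for the rest.

(iii) Apply Lemma \ref{indep} to $|z|^s(\log|z|)^j$ and sum over $\ell$.
\end{proof}

Part (iii) contains the estimate for $A(p,q)=\sqrt q\,\e^{\Lambda_q(1)}$ in Theorem \ref{thm1}.

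The unitary characters of $\KK^\times$ are $\chi(z)=|z|^{\i t}(z/|z|)^m$, with $t\in\RR$, and $m\in\{0,1\}$ if $\KK=\RR$, $m\in\ZZ$ if $\KK=\CC$. Put $|\chi|=|t|+|m|$ and $\chi(0)=0$. For a given $s\in[1,2]$ let
\begin{equation}
\Phi(\chi)=\frac{\EE\,|K(\nu)|^s\chi(K(\nu))}{\EE|K(\nu)|^s},
\end{equation}
and define $\Phi_\ell$ in the same way from $K_\ell$. Thus $\Phi$ is the characteristic function of $K(\nu)$ under the \emph{tilted measure}, which gives $\nu$ a weight proportional to $|K(\nu)|^s$. Under this measure the local factors are independent, and $\log|K(\nu)|$ has mean $\Lambda_q'(s)$ and variance $\Lambda_q''(s)$.

\begin{lem}\label{decay}
If $\omega$ is large, $\ell\geq\omega/2$ and $|\chi|\leq\omega^{\delta/4}$, then
$|\Phi_\ell(\chi)|\leq\exp(-c\min(|\chi|^2,1))$.
Consequently $|\Phi(\chi)|\leq\exp(-c\,\omega\min(|\chi|^2,1))$ for these $\chi$.
\end{lem}

\begin{proof}
Under the tilted measure, $\log|K_\ell(\nu)|$ has bounded third absolute moment, and variance $\Lambda''(s)+o(1)$ by Lemma \ref{indep}. Taylor's formula gives the claim for $|\chi|\leq c_0$, with $c_0$ small. The variable $X$ has a density on $\KK$, since the trace is a real analytic map to $\KK$ which is somewhere a submersion. By the Riemann--Lebesgue lemma, $|\EE|X|^s\chi(X)|\leq(1-c)\EE|X|^s$ for $|\chi|\geq c_0$. Lemma \ref{indep} transfers this to $\Phi_\ell$ with an error $O(\omega^{\delta/4}\ell^{-\delta})=o(1)$. Finally, all but $o(\omega)$ prime factors of $q$ exceed $\omega/2$.
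\end{proof}

\section{Equidistribution mod $q$}\label{global}

Fix $r$ and constants $0<\lambda'<\lambda$. Let $s\in[1,2]$, and let
\begin{equation}
\scrI=\{n\in\scrN:H\leq|n|\leq T\},\qquad H\geq\e^{\lambda\omega},\quad T\leq H\e^{O(\omega)}.
\end{equation}
A \emph{weight} is a function $f$ on $\ZZ$, supported in $\scrI$, with
\begin{equation}
|f(n)|\leq\frac{\omega^{O(1)}}{|n|},\qquad\sum_n|f(n+1)-f(n)|\leq\frac{\omega^{O(1)}}H .
\end{equation}
Given characters $\chi_1,\dots,\chi_r$ of $\KK^\times$, write
\begin{equation}
\rho(\n)=\e^{-r\Lambda_q(s)}\,\EE\prod_{i=1}^r|K(xn_i)|^s\chi_i(K(xn_i))=\sum_{\gamma\in(q^{-1}\ZZ/\ZZ)^r}\widehat\rho(\gamma)\,e(\gamma\cdot\n).
\end{equation}
The mean of $|\rho|$ over $\n\bmod q$ is at most one. Hence $|\widehat\rho|\leq1$, and we also have $\widehat\rho(0)=\prod_i\Phi(\chi_i)$. Let $d(\gamma)$ be the greatest common divisor of $q_1$ and the order of $\gamma$. On $\TT^r=\RR^r/\ZZ^r$, the symbol $\|\cdot\|$ denotes the sup-distance to zero.

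\begin{prop}\label{key}
There are $\epsilon,c>0$ with the following property. For large $\omega$ and any $\beta\in\TT^r$, at most one $\gamma$ satisfies
\begin{equation}\label{reson}
d(\gamma)\leq\e^{\epsilon\omega},\qquad\|\beta+\gamma\|\leq\e^{-\lambda'\omega}.
\end{equation}
For all weights $f_i$ and characters with $|\chi_i|\leq\omega^{\delta/4}$,
\begin{equation}\label{keyeq}
{\sum_\n}^*\rho(\n)\,e(\beta\cdot\n)\prod_if_i(n_i)=\widehat\rho(\gamma)\prod_i\sum_nf_i(n)\,e\big((\beta_i+\gamma_i)n\big)+O(\e^{-c\omega}),
\end{equation}
where the main term is absent if there is no such $\gamma$. For $\beta=0$ we have $\gamma=0$.
\end{prop}

\begin{proof}
Let $D=\e^{\epsilon\omega}$. Distinct frequencies with $d(\gamma)\leq D$ are at least $(q_0D)^{-2}$ apart, which gives uniqueness if $2\epsilon<\lambda'$.

Factor $\rho=\rho_0\prod_{\ell|q_1}\rho_\ell$. All factors are bounded, since $\EE|K_\ell(\nu)|^s\gg1$ by Parseval's identity and Weil's bound. Write $\rho_\ell(\n)=\bar\rho_\ell+\varepsilon_\ell(\n)$, where $\bar\rho_\ell=\prod_i\Phi_\ell(\chi_i)$ is the mean over $\n\bmod\ell$. Applying Lemma \ref{indep} to both terms, we get
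\begin{equation}\label{eps}
\varepsilon_\ell(\n)\ll\Big(1+\sum_i|\chi_i|\Big)\ell^{-\delta}\quad\text{if }\ell\nmid\Delta(\n),\qquad\varepsilon_\ell(\n)\ll1\quad\text{always.}
\end{equation}
Expand
\begin{equation}
\rho(\n)=\rho_0(\n)\sum_{d|q_1}\ \prod_{\ell|d}\varepsilon_\ell(\n)\prod_{\ell|q_1/d}\bar\rho_\ell=\rho^\flat(\n)+\rho^\sharp(\n),
\end{equation}
where $\rho^\flat$ collects the terms with $d\leq D$.

Each $\varepsilon_\ell$ has mean zero, so $\rho^\flat$ is the part of the Fourier series of $\rho$ with $d(\gamma)\leq D$. It has $O(D^{r+1})$ terms. We may add the tuples with repeated entries at a cost of $\omega^{O(1)}D^{r+1}/H$, after which the sum over $\n$ factors for each $\gamma$. If $\gamma$ violates \eqref{reson}, partial summation bounds one of the $r$ factors by $\omega^{O(1)}\e^{\lambda'\omega}/H$, and the others are at most $\omega^{O(1)}$. Thus $\rho^\flat$ yields the right hand side of \eqref{keyeq}, provided $(r+1)\epsilon<\lambda-\lambda'$.

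For $\rho^\sharp$ we use Rankin's trick. Let $0<\theta\leq\delta/2$. By \eqref{eps}, \eqref{elem} and $|\bar\rho_\ell|\leq1$,
\begin{equation}\label{rankin}
\rho^\sharp(\n)\ll D^{-\theta}\prod_{\ell|q_1}\big(1+\ell^\theta|\varepsilon_\ell(\n)|\big)\ll D^{-\theta}\exp\big(C\omega^{1-\delta/4}\big)\gcd(\Delta(\n),q_1)^{2\theta}.
\end{equation}
It remains to show that, for small $\theta$,
\begin{equation}\label{gcd}
{\sum_{\n\in\scrI^r}}^{\!\!*}\ \frac{\gcd(\Delta(\n),q_1)^{2\theta}}{|n_1\cdots n_r|}\leq\e^{o(\omega)} .
\end{equation}
The product $\Delta(\n)$ has at most $r^2$ factors $P$, each nonzero and of size at most $H^{C'}$ for some $C'\geq1$. The numerator in \eqref{gcd} is at most $\sum_P\gcd(P,q_1)^{\theta'}$, where $\theta'=2r^2\theta$. Fix $P$ and all variables except one variable $n$ that occurs in $P$. For $d|q_1$, the condition $d|P$ confines $n$ to at most $(k')^{\omega(d)}$ classes mod $d$, and forces $d\leq H^{C'}$. The sum over $n$ is therefore
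\[
\ll\sum_{d|q_1,\ d\leq H^{C'}}d^{\theta'}(k')^{\omega(d)}\Big(\frac\omega d+\frac1H\Big)\ll\omega\sum_{d|q_1}(k')^{\omega(d)}d^{\theta'-1/C'} .
\]
This is $\e^{o(\omega)}$ if $\theta'<1/C'$. Each remaining variable contributes $O(\omega)$.
\end{proof}

We now pass from characters to test functions. Suppose that $s$ stays in a compact subset of $[1,2)$. By a \emph{test function} we mean a smooth compactly supported function on $\KK^\times$, or the function
\begin{equation}
\Psi(z)=\frac{|z|^2}{1+|z|^2}.
\end{equation}
Mellin inversion gives
\begin{equation}\label{mellin}
F(z)=\int|z|^s\chi(z)\widehat F(\chi)\,d\chi,\qquad\widehat F(\chi)=\int_0^\infty\EE\big[F(yU)\overline{\chi(yU)}\big]\frac{dy}{y^{1+s}},
\end{equation}
where $\int d\chi=\sum_m\int dt/2\pi$ and $\widehat F$ decays faster than any power of $|\chi|$.

\begin{prop}\label{test}
Let $F_i$ be test functions and $J_i\subset\scrI$ intervals of integers. Let $v_n>0$ be monotone on each $J_i$, with $\e^{\Lambda_q(s)}v_n^s\leq\omega^{O(1)}/|n|$ there. Put
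\begin{equation}
\Sigma(\beta)={\sum_{n_i\in J_i}}^{\!\!*}\ e(\beta\cdot\n)\,\EE\prod_iF_i\big(v_{n_i}K(xn_i)\big).
\end{equation}
Then
\begin{equation}\label{S0}
\Sigma(0)=\prod_i\sum_{n\in J_i}\EE F_i\big(v_nK(\nu)\big)+o(1).
\end{equation}
If no $\gamma$ satisfies \eqref{reson}, then $\Sigma(\beta)=o(1)$. If $\gamma$ does, and $\ell^*$ is a prime dividing $d(\gamma)$, then
\begin{equation}\label{Sb}
\Sigma(\beta)\ll(\ell^*)^{-\delta}\prod_i\Big(\frac1{\sqrt\omega}\sum_{n\in J_i}\e^{\Lambda_q(s)}v_n^s\Big)+o(1).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{mellin}, $\Sigma(\beta)$ is the integral against $\prod_i\widehat F_i(\chi_i)\,d\chi_i$ of the left hand side of \eqref{keyeq}, with $f_i(n)=\e^{\Lambda_q(s)}v_n^{s+\i t_i}$ on $J_i$. That sum is bounded in absolute value by its value for $\beta=0$ and trivial characters, which is at most $\omega^{O(1)}$ by Proposition \ref{key}. So the region where some $|\chi_i|>\omega^{\delta/4}$ contributes $o(1)$. Elsewhere the $f_i$ are weights and \eqref{keyeq} applies. For $\beta=0$ we restore the omitted region in the main term and use \eqref{mellin} again to obtain \eqref{S0}. The case without $\gamma$ is immediate.

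In the last case, $\widehat\rho(\gamma)$ is a product of local Fourier coefficients, each at most one in absolute value. The coefficient at $\ell^*$ is bounded by the mean of $|\varepsilon_{\ell^*}|$, which is $\ll(1+\sum|\chi_i|)(\ell^*)^{-\delta}$ by \eqref{eps}. At a prime $\ell\nmid d(\gamma)$ the coefficient is $\prod_i\Phi_\ell(\chi_i)$, and only $o(\omega)$ primes divide $d(\gamma)$. By Lemma \ref{decay},
\[
\widehat\rho(\gamma)\ll(\ell^*)^{-\delta}\prod_i(1+|\chi_i|)\exp\big(-c\,\omega\min(|\chi_i|^2,1)\big).
\]
Integrating over the $\chi_i$ gives \eqref{Sb}.
\end{proof}

\section{Moment estimates}\label{moments}

We first dispose of the high frequencies in \eqref{complete}.

\begin{lem}\label{fourth}
If $H\geq1$ and $c_n\ll1/H$, then
\begin{equation}
\EE\Big|\sum_{H<|n|\leq2H}c_nK(xn)\Big|^4\ll C^\omega\big(H^{-2}+q^{-1/2}\big).
\end{equation}
\end{lem}

\begin{proof}
Given $n_1,\dots,n_4$, let $d$ be the product of the $\ell|q_1$ modulo which no $n_i$ is isolated. By Lemma \ref{conseq} (i), the tuple contributes $\ll C^\omega H^{-4}(d/q)^{1/2}$.

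Call $n_i$ \emph{constrained} mod $\ell$ if $n_i\equiv0$, or $n_i^{k'}\equiv n_j^{k'}$ for some $j<i$. If $\ell|d$, then $n_4$ is constrained. So is at least one of $n_1,n_2,n_3$, for otherwise two of them would be isolated. Hence $d=d_1d_2d_3$, with $n_i$ constrained at all primes dividing $d_i$, and some $d_i\geq d^{1/3}$. Choosing the $n_i$ in order, we find at most $C^\omega H^4(d^{-1/3}+H^{-1})(d^{-1}+H^{-1})$ tuples with a given $d$. Their contribution is
\[
\ll C^\omega\big(q^{-1/2}+H^{-1}q^{-1/3}+H^{-2}\big)\ll C^\omega\big(q^{-1/2}+H^{-2}\big).
\]
There are at most $2^\omega$ values of $d$.
\end{proof}

In the proofs of Theorems \ref{thm1} and \ref{thm2} we take $T=M\e^{C_0\omega}=q^{o(1)}$, with $C_0$ large. By Lemma \ref{fourth}, the terms of \eqref{complete} with $|n|>T$ have total $L^4$ norm $\ll C^\omega(T^{-1/2}+q^{-1/8}\log q)$. For $|n|\leq T$ we replace $1/(q(e_q(n)-1))$ by $1/(2\pi\i n)$, with error $O(1/q)$, and for even $k$ we combine $n$ with $-n$. This gives
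\begin{equation}\label{trunc}
\frac{g(p,q,N)}{\sqrt q}=\sum_{n\in\scrN,\ |n|\leq T}\frac{W(n\tau)}n\,K(xn)+\text{error}.
\end{equation}
For any given $C_1$, the error has $L^4$ norm $o(M^{-1/2}\e^{-C_1\omega})$ once $C_0$ is large. It is therefore negligible under each of our three normalizations. Until the end of Section \ref{pf2}, $n$ runs over the range in \eqref{trunc}.

We next show that truncated terms are almost exactly uncorrelated. All prime factors of $q$ may be as small as $O(\log q)$, so we need a cut-off whose Mellin transform decays extremely fast. Let
\begin{equation}\label{psi}
\psi(z)=\frac z{2\pi\i}\int_{\Re w=1/2}|z|^{-w}\,\e^{1-\cos w}\,\frac{dw}w,\qquad\psi(0)=0.
\end{equation}
In the strip $|\Re w|\leq\frac32$ we have $\e^{1-\cos w}\ll\exp(-c\,\e^{|\Im w|})$. Moving the contour gives
\begin{equation}\label{psib}
\psi(z)\ll\min(|z|,1),\qquad z-\psi(z)\ll\min(|z|^{5/2},|z|).
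\end{equation}

\begin{lem}\label{single}
Fix $r$. Let $n_1,\dots,n_r\in\scrN$ and $c_1,\dots,c_r\in\CC$ be of size at most $q^{o(1)}$, and suppose that $n_1$ differs from all the other $n_i$. Then
\begin{equation}
\EE\prod_{i=1}^r\psi\big(c_iK(xn_i)\big)\ll q^{-\delta/3}.
\end{equation}
The same holds if any of the factors are conjugated.
\end{lem}

\begin{proof}
Insert \eqref{psi}. Up to a factor $q^{o(1)}$, we must integrate
\begin{equation}\label{loc}
\prod_{\ell|q_1}\bigg|\EE\prod_i|K_\ell(xn_i)|^{1/2+\i t_i}\bigg(\frac{K_\ell(xn_i)}{|K_\ell(xn_i)|}\bigg)^{\pm1}\bigg|
\end{equation}
against $\prod_i\exp(-c\,\e^{|t_i|})\,dt_i$. The region where some $|t_i|>(\log q)^{\delta/4}$ contributes $O(1/q)$. In the remaining region, apply Lemma \ref{indep} to the tuple $\n'$ of distinct values among the $n_i$. The law of $X$ is invariant under multiplication by a nontrivial root of unity, coming from the centre of the group. The factor of the main term belonging to $n_1$ therefore vanishes. So each $\ell>(\log q)^{1/2}$ with $\ell\nmid\Delta(\n')$ contributes $O(\ell^{-\delta/2})$ to \eqref{loc}. The other primes contribute $O(1)$ each, and their product is $q^{o(1)}$. Thus \eqref{loc} is at most $q^{-\delta/2+o(1)}$.
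\end{proof}

\begin{lem}\label{stable}
Let $Y_n=c_nK(xn)$ with $|c_n|\leq q^{o(1)}$, and let $0<\alpha<2$. Suppose that
\begin{enumerate}
\item[(a)] $\limsup_q\sum_n\EE\Psi(Y_n/\eta)\leq C\eta^{-\alpha}$ for every $\eta>0$;
\item[(b)] the point process $\{Y_n\}$ converges in distribution on $\CC\setminus\{0\}$ to a Poisson process whose intensity $\Pi$ is invariant under $z\mapsto-z$.
\end{enumerate}
Then $\sum_nY_n\xrightarrow{d}Z$, where $-\log\EE\,\e^{\i\Re(\bar\xi Z)}=\int(1-\cos\Re(\bar\xi z))\,d\Pi(z)$.
\end{lem}

\begin{proof}
Write $z=\eta\psi(z/\eta)+h_\eta(z)$. By Lemma \ref{single}, \eqref{psib} and (a),
\begin{equation}\label{small}
\limsup_q\EE\Big|\sum_n\eta\psi(Y_n/\eta)\Big|^2\ll\eta^{2-\alpha}.
\end{equation}
The function $h_\eta$ is odd, continuous and $O_\eta(|z|^2)$. By (a), the terms with $|Y_n|\leq\epsilon$ contribute $O_\eta(\epsilon^{2-\alpha})+o(1)$ in mean to $\sum|h_\eta(Y_n)|$, and a term with $|Y_n|\geq1/\epsilon$ exists with probability $O(\epsilon^\alpha)+o(1)$. By (b), the sum $\sum h_\eta(Y_n)$ therefore converges to the corresponding Poisson sum, whose characteristic function is $\exp(-\int(1-\cos\Re(\bar\xi h_\eta))\,d\Pi)$. As $\eta\to0$ we have $h_\eta(z)\to z$, with $h_\eta(z)\ll|z|$ uniformly. Since $\int\Psi\,d\Pi<\infty$, dominated convergence and \eqref{small} finish the proof.
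\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

We treat the first row of Theorem \ref{thm2} at the same time. In both situations $M\leq\e^{O(\omega)}$, and we can fix $0<\lambda'<\lambda<\kappa_1$ such that
\begin{equation}\label{dio}
\e^{\lambda'\omega}\|j\tau\|\to\infty\qquad\text{for each fixed }j\geq1.
\end{equation}
(For Theorem \ref{thm2}, take $\lambda'>\kappa$.) Put
\[
s=1,\qquad H=\e^{\lambda\omega},\qquad v_n=\frac{\e^{-\Lambda_q(1)}}{|n|},\qquad V_n=v_nK(xn),\qquad Y_n=\sgn(n)W(n\tau)V_n.
\]
By \eqref{trunc} we must show $\sum Y_n\xrightarrow{d}Z_1$. We check the hypotheses of Lemma \ref{stable} with $\alpha=1$.

{\bf Step 1:} Locating the relevant frequencies. For $\frac12\leq s'<1$, Lemma \ref{conseq} gives
\[
\sum_{|n|<H}\EE|V_n|^{s'}\leq\exp\Big(\omega\big[(1-s')\lambda+\Lambda(s')-s'\Lambda(1)\big]+o(\omega)\Big).
\]
The bracket vanishes at $s'=1$, where its derivative is $\kappa_1-\lambda>0$. It is thus negative for $s'$ slightly below one. As $\Psi(z)\leq|z|^{s'}$, the range $|n|<H$ contributes $o(1)$ to $\sum\EE\Psi(V_n/\eta)$.

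Let $\widetilde\EE$ denote the tilted expectation, and write $\e^{-\Lambda_q(1)}K(\nu)=Ru$ with $R>0$, $|u|=1$. For a test function $F$ and any set $J$ of indices,
\begin{equation}\label{riem}
\sum_{n\in J}\EE F(v_nK(\nu))=\widetilde\EE\,\frac1R\sum_{n\in J}F\Big(\frac{Ru}{|n|}\Big).
\end{equation}
Under the tilted measure, $u\xrightarrow{d}U$ by Lemma \ref{decay}. Also $\log R$ has variance $O(\omega)$ and mean
\[
L=\Lambda_q'(1)-\Lambda_q(1)=(\kappa_1+o(1))\omega.
\]
Let $w\to\infty$ slowly, with $w\leq\omega^{1/4}$, and let $J^\pm$ be the positive and negative parts of
\[
J=\{n\in\scrN:|\log|n|-L|\leq w\sqrt\omega\}\subset\scrI .
\]
(For even $k$ there is only $J^+$.) By Chebyshev's inequality, $|\log R-L|\leq\frac12w\sqrt\omega$ with tilted probability tending to one.

We always have $R^{-1}\sum_{n\neq0}\Psi(R/(\eta n))\leq\pi/\eta$, and the part with $n\notin J$ tends to zero in tilted probability. So \eqref{riem} and \eqref{S0}, with $r=1$, give
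\begin{equation}\label{first}
\limsup_q\sum_n\EE\Psi(V_n/\eta)\leq\frac\pi\eta,\qquad\sum_{n\notin J}\EE\Psi(V_n/\eta)\to0 .
\end{equation}
Since $|Y_n|\leq|V_n|$, this proves (a). For smooth compactly supported $F$, the inner expression in \eqref{riem} is a bounded Riemann sum, and we obtain
\begin{equation}\label{inten}
\sum_{n\in J^\pm}\EE F(v_nK(\nu))\to\int_0^\infty\EE F(yU)\,\frac{dy}{y^2}.
\end{equation}

{\bf Step 2:} The Poisson limit. Consider the points $(V_n,n\tau,\sgn n)$, $n\in J$, in $\KK^\times\times\TT\times\{\pm1\}$. Test their $r$th factorial moment measure against products of smooth compactly supported $F_i$, characters of $\TT$, and indicators of signs. This gives the sums $\Sigma(\beta)$ of Proposition \ref{test}, with $J_i=J^\pm$ and $\beta=(j_1\tau,\dots,j_r\tau)$ for fixed integers $j_i$. If all $j_i$ vanish, \eqref{S0} shows that the limit is the product of the integrals \eqref{inten}.

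Suppose some $j_i\neq0$. If $\gamma$ satisfies \eqref{reson}, then $\|q_0d(\gamma)j_i\tau\|\leq q_0d(\gamma)\e^{-\lambda'\omega}$. By \eqref{dio}, $d(\gamma)\to\infty$ along the moduli for which $\gamma$ exists. Since $d(\gamma)$ is squarefree, its largest prime factor $\ell^*$ also tends to infinity. By \eqref{Sb},
\[
\Sigma(\beta)\ll(\ell^*)^{-\delta}w^r+o(1).
\]
The prime $\ell^*$ does not depend on $w$, and there are countably many $(j_1,\dots,j_r)$. We can thus let $w$ grow so slowly that $\Sigma(\beta)\to0$ in every case.

All factorial moment measures therefore converge vaguely to the powers of one measure. For each available sign, this is the image of $y^{-2}dy\,d\theta$ and the law of $U$ under $(y,\theta,U)\mapsto(yU,\theta)$. By the method of moments the points converge to a Poisson process with this intensity. By \eqref{first}, indices outside $J$ can be ignored and very large $|V_n|$ are improbable. Applying the map $(V,\theta,\pm1)\mapsto\pm W(\theta)V$ gives (b).

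{\bf Step 3:} The limit law. Each sign contributes
\[
\int_0^1\!\int_0^\infty\EE\big[1-\cos\big(y\Re(\bar\xi UW(\theta))\big)\big]\frac{dy}{y^2}\,d\theta=\frac\pi2\int_0^1\EE\big|\Re(\bar\xi UW(\theta))\big|\,d\theta
\]
to the exponent in Lemma \ref{stable}. For odd $k$ there are two signs and $U=\pm1$. For even $k$ there is one sign, and the value is $\frac\pi2\cdot\frac2\pi|\xi|\cdot\frac2{\pi^2}$. In both cases we obtain \eqref{Z1}.
\qed

\section{Proof of Theorem \ref{thm2}}\label{pf2}

{\bf Case 1:} $\kappa<\kappa_1$. This was proved in Section \ref{pf1}.

{\bf Case 2:} $\kappa=I(\alpha)$, $1<\alpha<2$. By Lemma \ref{conseq} (iii), for large $q$ the equation $s\Lambda_q'(s)-\Lambda_q(s)=\log M$ has a unique solution in $(1,2)$, and $s\to\alpha$. The stated size of $B$ follows. Put $\sigma=\Lambda_q''(s)^{1/2}\asymp\sqrt\omega$ and $b=MB/\sqrt q$. By \eqref{B},
\begin{equation}\label{b}
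M\e^{\Lambda_q(s)}b^{-s}=\sqrt{2\pi}\,\sigma,\qquad\log b=\Lambda_q'(s)+O(\log\omega).
\end{equation}
By \eqref{trunc} we must study the sum of
\[
Y_n=\frac{W(n/M)}{n/M}\cdot\frac{K(xn)}b .
\]
For a test function $F$ and $y>0$, \eqref{mellin} and \eqref{b} give
\begin{equation}\label{llt}
M\,\EE F\big(yK(\nu)/b\big)=\sqrt{2\pi}\,\sigma\,y^s\int(y/b)^{\i t}\,\Phi(\chi)\widehat F(\chi)\,d\chi .
\end{equation}
By Lemma \ref{decay} this is $O(y^s)$, uniformly in $y$. Now take $y=1$. The characters with $m\neq0$ or $|t|>1$ contribute $o(1)$. For $m=0$ and $t=t'/\sigma$, Lyapunov's central limit theorem under the tilted measure, together with \eqref{b}, gives $b^{-\i t}\Phi(\chi)\to\e^{-t'^2/2}$. By dominated convergence,
\begin{equation}\label{llt2}
M\,\EE F\big(K(\nu)/b\big)\to\int_0^\infty\EE F(yU)\,\frac{dy}{y^{1+\alpha}} .
\end{equation}

Take $H=M^{1/2}$. By Lemma \ref{conseq} and \eqref{b}, $\sum_{|n|<H}\EE|Y_n|^\alpha\leq\e^{o(\omega)}H/M\to0$. For the other $n$ we have $Y_n\ll v_n|K(xn)|$ with $v_n=b^{-1}\min(1,M/|n|)$, and $\e^{\Lambda_q(s)}v_n^s\ll\sqrt\omega/|n|$. By \eqref{S0} and \eqref{llt}, for every interval $J\subset\scrI$ and fixed $\eta$,
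\[
\sum_{n\in J}\EE\Psi(Y_n/\eta)\ll\frac{\eta^{-s}}M\sum_{n\in J}\min(1,M/|n|)^s+o(1).
\]
This proves hypothesis (a) of Lemma \ref{stable}. It also shows that the indices with $|n|/M\notin[\epsilon,1/\epsilon]$ contribute $O(\epsilon^{\alpha-1}\eta^{-\alpha})+o(1)$. The same bounds hold with $v_nK(xn)$ in place of $Y_n$.

Next apply \eqref{S0} with $v_n=1/b$, taking for the $J_i$ the dilates by $M$ of fixed compact intervals in $\scrR\setminus\{0\}$. By \eqref{llt2} and the method of moments, the points $(K(xn)/b,n/M)$ converge to a Poisson process of points $(yU,u)$ with intensity $y^{-1-\alpha}dy\,du$. The bounds just proved allow us to apply the map $(z,u)\mapsto zW(u)/u$, which gives (b). The exponent in Lemma \ref{stable} is then \eqref{Za}.

{\bf Case 3:} $\kappa>\kappa_2$. By Parseval's identity, $\mu=\e^{\Lambda_q(2)}$ equals $1$ for $k\geq3$ and $\phi(q)/q$ for $k=-1$. We must show that $\sum Y_n\xrightarrow{d}Z_2$, where
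\[
Y_n=c_nK(xn),\qquad c_n=\frac1{\sqrt{\mu M}}\,\frac{W(n/M)}{n/M}.
\]
For fixed $s'\geq2$ we have $\sum|c_n|^{s'}\leq M^{1-s'/2}\e^{o(\omega)}$. Since $\Lambda(2)=0$ and $\kappa>\kappa_2=2\Lambda'(2)$, we can fix $s'\in(2,\frac52]$ with $\Lambda(s')<\kappa(s'/2-1)$. Fix $r$ and put $H=M\e^{-C_2\omega}$, where $C_2=\kappa/2$ if $\kappa$ is finite, and $C_2$ is large in terms of $r$ otherwise. Then
\begin{equation}\label{lind}
{\sum_\n}^*\EE|Y_{n_1}|^{s'}|Y_{n_2}\cdots Y_{n_r}|^2\to0,\qquad{\sum_{|n_1|<H}}^{\!\!\!*}\ \EE|Y_{n_1}\cdots Y_{n_r}|^2\to0 .
\end{equation}
This follows from Lemma \ref{conseq} (ii) if $\kappa$ is finite, and from $|K|\leq C^\omega$ if $\kappa=\infty$.

By \eqref{psib} and \eqref{lind}, $\sum\EE|Y_n-\psi(Y_n)|\to0$. It suffices to compute the mixed moments of $\sum\psi(Y_n)$ and its conjugate. Expand such a moment and group equal indices into blocks. Terms with a block of size one contribute $o(1)$ by Lemma \ref{single}, as $T=q^{o(1)}$. Among the others, terms with a block of size at least three contribute $o(1)$ by \eqref{psib} and \eqref{lind}. In the terms with $r$ blocks of size two, the same estimates allow us to replace $\psi(Y_n)$ by $Y_n$ and to assume $|n_i|\geq H$. We are left with sums
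\[
{\sum_{\n\in\scrI^r}}^{\!\!*}\ \EE\prod_iY_{n_i}^{j_i}\,\overline{Y_{n_i}}^{\,2-j_i},\qquad j_i\in\{0,1,2\}.
\]
Apply Proposition \ref{key} with $s=2$, $\beta=0$, $\chi_i(z)=(z/|z|)^{2j_i-2}$, and the weights $f_i(n)=\mu\,c_n^{j_i}\bar c_n^{\,2-j_i}$ on $\scrI$, which have total variation $O(1/M)$. The sum equals $\prod_i\big(\Phi(\chi_i)\sum_nf_i(n)\big)+o(1)$.

A factor with $j_i=1$ tends to $\int_\scrR|W(u)/u|^2du=1$. A factor with $j_i\neq1$ tends to zero: for even $k$ by Lemma \ref{decay}, and for odd $k$ because $\int_\RR(W(u)/u)^2du=0$. The limiting moment thus counts the pairings of unconjugated with conjugated factors. These are the moments of $Z_2$.
\qed

\section{Proof of Theorem \ref{thm3}}\label{pf3}

The lower bound follows from Theorem \ref{thm1}, since $Z_1\neq0$ almost surely. For the upper bound we reduce to a grid of lengths, as in \cite{ABL}. Let $L\asymp q^{3/5}$ be a power of two.

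{\bf Step 1:} $N$ a multiple of $L$. By \eqref{complete}, $q^{-1/2}g=P(0)-P(N/q)$, where
\[
P(\theta)=\sum_{\substack{-q/2<n\leq q/2\\n\neq0}}\frac{K(xn)\,e(-n\theta)}{q(e_q(n)-1)}.
\]
Let $T=\e^{C_0\omega}$. The terms with $|n|\leq T$ contribute $\ll\sum_{0<|n|\leq T}|K(xn)|/|n|$, uniformly in $\theta$. By Lemma \ref{conseq} (ii), this has expectation at most $\e^{(\Lambda(1)+o(1))\omega}$.

Let $P_H$ be the part of $P$ with $H<|n|\leq2H$. Its maximum on the grid can be bounded in two ways: by Nikolskii's inequality $\max|P_H|^4\ll H\int_0^1|P_H|^4$, or by summing over the $O(q^{2/5})$ grid points. Lemma \ref{fourth} gives
\[
\EE\max_{\rm grid}|P_H|^4\ll C^\omega\min(H,q^{2/5})\big(H^{-2}+q^{-1/2}\big)\ll C^\omega\big(H^{-1}+q^{-1/10}\big).
\]
The fourth roots, summed over $H=T,2T,4T,\dots\leq q$, total $O(\e^{\Lambda(1)\omega})$ if $C_0$ is large. Markov's inequality gives the required bound on the grid.

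{\bf Step 2:} General $N$. The value $g(p,q,N)$ differs from the value at the preceding grid point by $O(C^\omega Lq^{-1/2})$, plus $O(\log q)$ sums of $e_q(ph^k)$ over dyadic intervals $Q\subset[1,q]$ of length at most $L$. Our coset has $q^{1-o(1)}$ elements. Extending the average to all $p\bmod q$, we get
\[
\EE\sum_Q\Big|\sum_{h\in Q}e_q(ph^k)\Big|^4\leq q^{o(1)}E,
\]
where $E$ counts the $h\bmod q$ and integers $|u_1|,|u_2|,|u_3|\leq L$ with
\[
h^k+(h+u_1)^k\equiv(h+u_2)^k+(h+u_3)^k\pmod q .
\]
Modulo $\ell|q_1$, this is an identity in $h$ only if $\ell$ divides both $u_1-u_2-u_3$ and $u_2u_3$. For $k\geq3$ this is seen from the coefficients of $h^{k-1}$ and $h^{k-2}$, and for $k=-1$ from the poles. Otherwise there are $O(1)$ solutions mod $\ell$. Hence
\[
E\ll C^\omega\sum_{d|q_1}d\,\Big(\frac Ld+1\Big)\sum_{d_2d_3=d}\Big(\frac L{d_2}+1\Big)\Big(\frac L{d_3}+1\Big)\ll q^{o(1)}(L^3+qL)\leq q^{9/5+o(1)} .
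\]
With probability tending to one, all the differences are therefore at most $q^{9/20+o(1)}$. This is negligible compared with $\sqrt q\,\e^{\Lambda(1)\omega}=q^{1/2-o(1)}$.
\qed

\section{Numerical values}\label{values}

For $k=3$ and $k=-1$, the variable $X$ has density $\frac1{2\pi}\sqrt{4-y^2}$ on $[-2,2]$, and
\begin{equation}
\EE|X|^s=\frac{2^s\,\Gamma(\frac{s+1}2)}{\sqrt\pi\,\Gamma(\frac s2+2)} .
\end{equation}
Thus $\Lambda(1)=\log\frac8{3\pi}$, $\Lambda'(1)=2\log2-\frac43$ and $\Lambda'(2)=\frac14$. The saving exponent and the two transition points are
\begin{equation}
-\Lambda(1)=\log\frac{3\pi}8\approx0.164,\qquad\kappa_1=\log\frac{3\pi}2-\frac43\approx0.217,\qquad\kappa_2=\frac12 ,
\end{equation}
which gives Corollary \ref{cor1}. For every odd $k$, formula \eqref{Z1} shows that $\Re Z_1$ and $\Im Z_1$ are ordinary Cauchy variables, of scale $1/\pi$ and $1/2$ respectively.

\end{document}
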